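\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Asymptotic Theories of Classes Defined by\\
Oriented Templates: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky and Jahel gave a condition on a finite oriented graph $D$ under
which the class $\Csp(D)$ of finite digraphs with a homomorphism to $D$
has a complete and $\omega$-categorical almost-sure theory, and a
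condition under which this theory is incomplete. We give a short
elementary proof of their theorem. The counting rests on one inequality
from the proofs of Tur\'an's theorem by Erd\H{o}s and F\"uredi, and needs
no optimization of density or entropy. The argument also identifies the
almost-sure theory in the incomplete case. Finally, we use it to rederive
their example of a template with $25$ vertices for which first-order
convergence fails.
\end{abstract}

\section{Introduction}
By the $0$--$1$ law of Glebskii, Kogan, Liogon'kii, and
Talanov~\cite{Gleb} and of Fagin~\cite{Fagin}, each first-order sentence
is true in almost all finite graphs or false in almost all of them. The
sentences of the first kind form the \emph{almost-sure theory} of finite
graphs. This theory is therefore complete. It is also
\emph{$\omega$-categorical}: any two of its countable models are
isomorphic.

For restricted classes of graphs, one first has to find out what a typical
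member looks like. Erd\H{o}s, Kleitman, and Rothschild~\cite{EKR} showed
that a typical triangle-free graph is bipartite. Kolaitis, Pr\"omel, and
Rothschild~\cite{KPR} showed that a typical $K_{\ell+1}$-free graph is
$\ell$-colourable, and proved a $0$--$1$ law for $\ell$-colourable graphs.
Koponen~\cite{Koponen} extended the latter result to $\ell$-colourable
relational structures.

Bodirsky and Jahel~\cite{BJ} found that directed graphs behave
differently. Let $D$ be an \emph{oriented graph}, that is, a digraph
without loops or directed cycles of length two. Let $\Csp(D)$ be the class
of finite digraphs that map homomorphically to the \emph{template} $D$.
Several parts of $D$ may compete to colour a random member of $\Csp(D)$,
and the $0$--$1$ law can then fail. The main theorem of~\cite{BJ} describes
this competition in terms of \emph{cores}, the finite digraphs all of
whose endomorphisms are bijective. The purpose of this article is to give
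a simpler proof of that theorem.

\subsection{Our Results}
Let $\ell$ be the largest number of pairwise adjacent vertices of $D$.
Consider the induced subgraphs of $D$ whose underlying undirected graph is
complete multipartite with $\ell$ non-empty parts. Let $S(D)$ consist of
those for which the product of the part sizes is largest. No induced
complete multipartite subgraph has more than $\ell$ parts, so this is the
set $S(D)$ of~\cite{BJ}.

\begin{theorem}[Bodirsky and Jahel~{\cite[Theorem~2]{BJ}}]\label{thm:main}
The following hold for every finite non-empty oriented graph $D$.
\begin{enumerate}
\item If, up to isomorphism, exactly one member of $S(D)$ is a core, then
the almost-sure theory of $\Csp(D)$ is complete and $\omega$-categorical.
\item If two members of $S(D)$ are cores that are not homomorphically
equivalent, then the almost-sure theory of $\Csp(D)$ is not complete.
\end{enumerate}
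\end{theorem}

We obtain both parts from one statement, which also contains the
enumeration in~\cite[Theorem~32]{BJ}. Let $\Csp(D)_n$ be the set of members
of $\Csp(D)$ with vertex set $[n]=\{1,\dots,n\}$. Let $\Col(D)_n$ be the set
of pairs $(G,f)$ where $G\in\Csp(D)_n$ and $f\colon G\to D$ is a
homomorphism. We write $M(Q)$ for the generic $Q$-colourable digraph,
which is defined in Section~\ref{sect:generic}.

\begin{theorem}\label{thm:mixture}
Let $D$ be a finite non-empty oriented graph such that $S(D)$ contains a
core. Let $Q_1,\dots,Q_s$ represent the isomorphism types of cores in
$S(D)$, and put $w_i(n):=|{\Col}(Q_i)_n|/|{\Aut}(Q_i)|$. Then all ratios
$w_i(n)/w_j(n)$ are bounded, $|{\Csp}(D)_n|=(1+o(1))\sum_i w_i(n)$, and a
first-order sentence $\varphi$ holds in a uniformly random member of
$\Csp(D)_n$ with probability
\[
 \frac{\sum_{i\,:\,M(Q_i)\models\varphi}w_i(n)}{\sum_i w_i(n)}+o(1).
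\]
Hence, the almost-sure theory of $\Csp(D)$ is $\bigcap_i\Th(M(Q_i))$.
\end{theorem}

The second theorem of Bodirsky and Jahel then follows with little extra
work. It is not needed for Theorem~\ref{thm:main}.

\begin{theorem}[Bodirsky and Jahel~{\cite[Theorem~4]{BJ}}]\label{thm:nonconv}
For some oriented core $D$ on $25$ vertices and some first-order sentence
$\varphi$, the probability of $\varphi$ in $\Csp(D)_n$ has no limit.
\end{theorem}

\subsection{Connection with Extremal Graph Theory}
The proof in~\cite{BJ}, which is the only earlier one that we know, locates
the typical colourings by continuous optimization. It maximizes a quadratic
form on a simplex, using the Motzkin--Straus theorem~\cite{MS} and its
equality case, and then maximizes entropy among the maximizers.
A compactness argument gives concentration near the optima, and a
perturbation argument removes the colours that are used rarely.

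We replace these four steps by a direct count
(Proposition~\ref{prop:typical}). Its only input from graph theory is
Lemma~\ref{lem:turan}. This lemma is a rearrangement of the inequality
that F\"uredi~\cite{Furedi} extracted from Erd\H{o}s's proof~\cite{Erdos} of
Tur\'an's theorem, and we include its short proof. The inequality has no
error term, so it detects even a single wrongly coloured vertex.
Describing a colouring by the colours that occur often on each part is a
familiar device in the study of $H$-colourings of bipartite graphs; see
Engbers and Galvin~\cite{EG}. Our word \emph{pattern} comes from that
area~\cite{JK}.

\subsection{Connection with Model Theory}
As in~\cite{KPR,Koponen,BJ}, we verify extension axioms for coloured
structures and then show that the colouring is essentially unique.
Two steps of~\cite{BJ} turn out to be unnecessary here. We do not construct
a first-order sentence that recovers the colours, since an extension axiom
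already forces uniqueness. We also do not analyse twins in order to discard
the members of $S(D)$ that are not cores, since a colouring with smallest
image is always onto a core.

From~\cite{BJ} we keep the sum in Lemma~\ref{lem:weights}, an observation
about cores in Lemma~\ref{lem:unique}, the sentence that witnesses
incompleteness, and the example in Section~\ref{sect:nonconv}. No result
of~\cite{BJ} is assumed.

\section{Preliminaries}
We write $V(G)$ and $E(G)$ for the vertices and arcs of a digraph $G$. Two
vertices are \emph{adjacent} if an arc joins them in either direction. In
an oriented graph, no vertex is adjacent to itself. The number of edges of
an undirected graph $\Gamma$ is $e(\Gamma)$. The symbols $O$, $o$, and
$\Theta$ refer to $n\to\infty$ with the template fixed. The almost-sure
theory of $\Csp(D)$ is the set of first-order sentences whose probability
under the uniform distribution on $\Csp(D)_n$ tends to $1$.

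\subsection{Cores and conjunctive queries}
A \emph{homomorphism} is a map on vertices that sends arcs to arcs. We write
$\Hom(G,H)$ for the set of homomorphisms from $G$ to $H$, and $G\to H$ if
this set is non-empty. If $G\to H$ and $H\to G$, then $G$ and $H$ are
\emph{homomorphically equivalent}. Every endomorphism of a core is an
automorphism. Consequently, homomorphically equivalent cores are
isomorphic. For a finite digraph $H$, the \emph{conjunctive query}
\[
 \theta_H:=\exists (x_v)_{v\in V(H)}\bigwedge_{(u,v)\in E(H)}E(x_u,x_v)
\]
holds in $G$ exactly when $H\to G$.

\subsection{Generic coloured structures}\label{sect:generic}
Let $Q$ be a finite non-empty oriented graph, whose vertices we call
\emph{colours}. A \emph{$Q$-coloured digraph} is a possibly infinite digraph
$G$ together with some $f\in\Hom(G,Q)$. We view it as a first-order
structure with a unary predicate for each colour. Since $Q$ is oriented,
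the direction of an arc of $G$ is determined by the colours of its ends.
For $k\ge1$, the \emph{extension axiom} $\eta_k$ is a first-order sentence
expressing the following.
\begin{quote}
If $X,Y$ are disjoint sets of vertices with $|X|+|Y|\le k$, and the colour
$u$ is adjacent to all colours in $f(X)$, then some vertex of colour $u$
outside $X\cup Y$ is adjacent to all of $X$ and to none of $Y$.
\end{quote}
The next lemma is standard. The facts from model theory in its proof can
be found in~\cite{Hodges}.

\begin{lemma}\label{lem:generic}
Up to isomorphism, exactly one countable $Q$-coloured digraph satisfies all
the $\eta_k$. Let $M(Q)$ be its underlying digraph. Then $\Th(M(Q))$ is
$\omega$-categorical, and each $\varphi\in\Th(M(Q))$ holds in all
$Q$-coloured digraphs that satisfy $\eta_k$, for some $k=k(\varphi)$.
\end{lemma}
\begin{proof}
To build a model, repeatedly add a new witness for every triple $(X,Y,u)$
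and take the union. No model is finite. An isomorphism between finite
substructures of two models extends to any further vertex $x$: let $X$ and
$Y$ be the images of the neighbours and non-neighbours of $x$, and let $u$
be its colour. By back-and-forth, all countable models are isomorphic.
The theory of $Q$-coloured digraphs satisfying all $\eta_k$ is thus
complete, by the \L o\'s--Vaught test, and compactness gives $k(\varphi)$.
Finally, reducts of $\omega$-categorical structures are
$\omega$-categorical, by the Ryll-Nardzewski theorem.
\end{proof}

\section{Oriented Templates}\label{sect:proof}
Throughout this section, $D$ is a finite non-empty oriented graph with $r$
vertices, $\ell$ is as in the introduction, and $d:=(\ell-1)/(2\ell)$.

\subsection{Random \texorpdfstring{$D$}{D}-coloured digraphs}
For a map $f\colon[n]\to V(D)$, let $\Gamma_f$ be the undirected graph on
$[n]$ in which $x$ and $y$ are joined if $f(x)$ and $f(y)$ are adjacent.
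It contains no $K_{\ell+1}$. A digraph $G$ with $(G,f)\in\Col(D)_n$ is
specified by deciding which edges of $\Gamma_f$ carry an arc. So there are
$2^{e(\Gamma_f)}$ such digraphs, and we call this number the \emph{weight}
of $f$.

\begin{definition}
A \emph{pattern} is a tuple $A=(A_1,\dots,A_\ell)$ of non-empty subsets of
$V(D)$ such that, for $i\ne j$, all vertices of $A_i$ are adjacent to all
vertices of $A_j$. Put $p(A):=\prod_i|A_i|$, and let $P$ be the maximum of
$p(A)$ over all patterns. A pattern is \emph{optimal} if $p(A)=P$.
\end{definition}

The sets of a pattern are disjoint because $D$ has no loops. They are
independent because $D$ has no $\ell+1$ pairwise adjacent vertices. Hence,
the members of $S(D)$ are exactly the subgraphs induced by optimal patterns.

\subsection{Density and missing pairs}
All partitions $\pi=(V_1,\dots,V_\ell)$ below are ordered and may have
empty parts. We write $n_i:=|V_i|$ and $e(\pi):=\sum_{i<j}n_in_j$. For a
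partition of $[n]$ we also write $z_i:=n_i-n/\ell$. Since $\sum_i z_i=0$,
\begin{equation}\label{eq:balance}
 e(\pi)=\frac12\Bigl(n^2-\sum_i n_i^2\Bigr)=dn^2-\frac12\sum_i z_i^2 .
\end{equation}
Given a graph and a partition of its vertices, a \emph{missing pair} is an
unordered pair of non-adjacent vertices in different parts.

\begin{lemma}[Erd\H{o}s~\cite{Erdos}, F\"uredi~\cite{Furedi}]\label{lem:turan}
Every finite $K_{\ell+1}$-free graph $\Gamma$ has a partition $\pi$ into
$\ell$ parts such that $e(\Gamma)\le e(\pi)-m/2$, where $m$ is the number
of missing pairs.
\end{lemma}
\begin{proof}
We use induction on $\ell$. The claim is trivial if $\Gamma$ has no
vertices, which covers $\ell=0$. Otherwise, let $R$ be the neighbourhood of
a vertex of maximum degree, and let $V_1$ be the complement of $R$. Suppose
that there are $a$ edges inside $V_1$ and $m_1$ non-adjacent pairs between
$V_1$ and $R$. Summing the degrees over $V_1$ gives
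$2a+n_1|R|-m_1\le n_1|R|$, so $a\le m_1/2$. The number of edges meeting
$V_1$ is therefore
\[
 a+n_1|R|-m_1\le n_1|R|-m_1/2 .
\]
The graph induced on $R$ is $K_\ell$-free. Split it into
$V_2,\dots,V_\ell$ by induction, and add the two inequalities.
\end{proof}

\subsection{Comparing the patterns}
Let $B_n$ be the largest multinomial coefficient $\binom n{n_1,\dots,n_\ell}$.
It is attained when the $n_i$ differ by at most one. We shall compare all
counts with
\[
 N_n:=B_n\,P^{n/\ell}\,2^{dn^2},
\]
and we never need an estimate for $B_n$. For a pattern $A$, put
\[
 W_n(A):=\sum_{\pi}2^{e(\pi)}\prod_i|A_i|^{n_i},
\]
where $\pi$ ranges over the partitions of $[n]$ into $\ell$ parts. If $Q$ is
the subgraph induced by $A$, then $W_n(A)=|{\Col}(Q)_n|$. Indeed, a map
$f\colon[n]\to V(Q)$ amounts to a partition $\pi$ and a colour from $A_i$
for each vertex of $V_i$, and its weight is $2^{e(\pi)}$. The following
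computation is that of~\cite[Lemma~22]{BJ}, without Stirling's formula.

\begin{lemma}\label{lem:weights}
For every pattern $A$ we have
$W_n(A)=\Theta\bigl((p(A)/P)^{n/\ell}N_n\bigr)$. In particular,
$|{\Col}(Q)_n|=\Theta(N_n)$ for every $Q\in S(D)$.
\end{lemma}
\begin{proof}
By~\eqref{eq:balance},
\begin{equation}\label{eq:gauss}
 \frac{W_n(A)}{(p(A)/P)^{n/\ell}N_n}
 =\sum_{n_1+\dots+n_\ell=n}\frac{\binom n{n_1,\dots,n_\ell}}{B_n}
   \prod_i|A_i|^{z_i}2^{-z_i^2/2}.
\end{equation}
A term in which the $n_i$ differ by at most one has all $|z_i|\le1$, so it
is at least $2^{-\ell/2}/p(A)$. The whole sum is at most
$\prod_i\sum_{z\in\mathbb Z-n/\ell}|A_i|^z2^{-z^2/2}$. These series
converge, and they depend only on $n$ modulo $\ell$.
\end{proof}

\subsection{Typical colourings}
Put $L:=n^{2/3}$. A map $f\colon[n]\to V(D)$ is \emph{typical} if its image
induces a member of $S(D)$ and every colour in its image is used at least
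$L$ times.

\begin{proposition}\label{prop:typical}
Only $o(N_n)$ pairs $(G,f)\in\Col(D)_n$ have an atypical colouring $f$.
\end{proposition}
\begin{proof}
We bound the total weight of the atypical maps. For each $f$, fix a
partition $\pi=(V_1,\dots,V_\ell)$ of $\Gamma_f$ as in
Lemma~\ref{lem:turan}, and let $m$ be its number of missing pairs.
Let $A_i$ be the set of colours that occur at least $L$ times on $V_i$, and
put $A:=(A_1,\dots,A_\ell)$. Call $x\in V_i$ \emph{stray} if
$f(x)\notin A_i$. The number $t$ of stray vertices is at most $\ell rL$.

\smallskip
\emph{Case 1: $A$ is not a pattern.}
If some $A_i$ is empty, then $n_i\le rL$, so $|z_i|\ge L$ for large $n$.
Otherwise, there are non-adjacent colours $u\in A_i$ and $v\in A_j$ with
$i\ne j$, and so $m\ge L^2$. In both situations,
Lemma~\ref{lem:turan} and~\eqref{eq:balance} give
$e(\Gamma_f)\le dn^2-L^2/2$. These maps have total weight at most
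\[
 r^n\,2^{dn^2-n^{4/3}/2}=o(2^{dn^2})=o(N_n).
\]

There are only finitely many patterns, so from now on we fix the pattern
$A$. Given $\pi$ and $t$, there are at most $(nr)^t\prod_i|A_i|^{n_i}$ maps
$f$: choose the stray vertices and their colours, and then colour the rest
of each $V_i$ from $A_i$. Each such map has weight at most
$2^{e(\pi)-m/2}$. Summing over $\pi$, we see that for all $t,\mu\ge0$ the
maps with $t$ stray vertices and $m\ge\mu$ have total weight at most
\begin{equation}\label{eq:stray}
 (nr)^t\,2^{-\mu/2}\,W_n(A).
\end{equation}

\emph{Case 2: $p(A)<P$.}
Take $\mu=0$ and sum~\eqref{eq:stray} over $t\le\ell rL$. By
Lemma~\ref{lem:weights}, the result is at most
$2^{o(n)}(p(A)/P)^{n/\ell}N_n=o(N_n)$.

\smallskip
\emph{Case 3: $p(A)=P$.}
If $t=0$, then $f$ is typical, so assume that $t\ge1$. Let $x\in V_i$ be
stray. As $A$ is optimal, adding $f(x)$ to $A_i$ does not give a pattern.
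Hence, $f(x)$ is non-adjacent to some $v\in A_j$ with $j\ne i$. So $x$
forms a missing pair with each vertex of colour $v$ in $V_j$. There are at
least $L$ such vertices, and none of them is stray. It follows that
$m\ge tL$. By~\eqref{eq:stray} and Lemma~\ref{lem:weights}, the total
weight is at most
\[
 W_n(A)\sum_{t\ge1}\bigl(nr\,2^{-L/2}\bigr)^t=o(N_n). \qedhere
\]
\end{proof}

\begin{remark}
We do not need the concentration theorem~\cite[Theorem~17]{BJ}, but it
follows at once. It says that, with probability tending to one, the
colouring in a random member of $\Col(D)_n$ maps onto some $Q\in S(D)$ and
uses each colour of a part $A_i$ of $Q$ about $n/(\ell|A_i|)$ times, with
error $o(n)$. By Lemma~\ref{lem:weights} and
Proposition~\ref{prop:typical}, it suffices to check these frequencies in
$\Col(Q)_n$. There the bound from Case~1 excludes all partitions with some
$|z_i|\ge L$. Given the partition, the colours on $V_i$ are independent and
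uniform on $A_i$, so the law of large numbers applies.
\end{remark}

\subsection{Removing the colouring}\label{sect:forget}
We first verify the extension axioms, and then show that for a core they
determine the colouring up to an automorphism.

\begin{lemma}\label{lem:ext}
For $Q\in S(D)$ and $k\ge1$, only $o(N_n)$ members of $\Col(Q)_n$ violate
$\eta_k$.
\end{lemma}
\begin{proof}
The sets of a pattern inside $Q$ lie in distinct parts of $Q$. So $Q$
contains no other member of $S(D)$, and a typical map into $Q$ uses every
colour of $Q$ at least $L$ times. By Proposition~\ref{prop:typical}, we may
restrict attention to such maps $f$. Given $f$, the edges of $\Gamma_f$
carry arcs independently with probability $1/2$. For each triple $(X,Y,u)$
in $\eta_k$, there are at least $L-k$ vertices of colour $u$ outside
$X\cup Y$. They are witnesses independently, each with probability at least
$2^{-k}$. Thus, $\eta_k$ fails with probability at most
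$r(2n+1)^k(1-2^{-k})^{L-k}=o(1)$. Now use $|{\Col}(Q)_n|=O(N_n)$.
\end{proof}

The next proof uses the observation from~\cite[Lemma~28]{BJ} that an
endomorphism of a core is determined by its values on all vertices but one.

\begin{lemma}\label{lem:unique}
Let $Q$ be an oriented core, and let $(G,f)$ be a $Q$-coloured digraph that
satisfies $\eta_k$ for some $k\ge|V(Q)|$. Then $Q\to G$ and
$|{\Hom}(G,Q)|=|{\Aut}(Q)|$.
\end{lemma}
\begin{proof}
Taking $X=Y=\emptyset$ shows that $f$ is surjective. Let $x$ and $y$ be
vertices of the same colour $u$, possibly equal. Using $\eta_k$, choose
successively a vertex $b_v$ of each colour $v\ne u$, adjacent to those of
$x$, $y$, and the earlier $b_w$ whose colour is adjacent to $v$. Then
$v\mapsto b_v$ extends to homomorphisms $g,g'\colon Q\to G$ with $g(u)=x$
and $g'(u)=y$.

Let $h\in\Hom(G,Q)$. Since $Q$ is a core, $h\circ g$ and $h\circ g'$ are
permutations. They agree outside $u$, and hence also at $u$. Thus,
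$h(x)=h(y)$. This shows that $h=\alpha\circ f$ for a unique map
$\alpha\colon V(Q)\to V(Q)$. As $f\circ g$ is the identity, we have
$\alpha=h\circ g\in\Aut(Q)$. Conversely, $\alpha\circ f$ is a homomorphism
for every $\alpha\in\Aut(Q)$.
\end{proof}

\begin{proposition}\label{prop:core}
If $Q\in S(D)$ is a core, then
$|{\Csp}(Q)_n|=|{\Col}(Q)_n|/|{\Aut}(Q)|+o(N_n)$, and each
$\varphi\in\Th(M(Q))$ fails in only $o(N_n)$ members of $\Csp(Q)_n$.
\end{proposition}
\begin{proof}
Let $k\ge\max\{k(\varphi),|V(Q)|\}$. Call $G\in\Csp(Q)_n$ \emph{good} if
$(G,f)$ satisfies $\eta_k$ for some $f\in\Hom(G,Q)$. By
Lemmas~\ref{lem:generic} and~\ref{lem:unique}, a good digraph satisfies
$\varphi$ and has exactly $|{\Aut}(Q)|$ colourings. By Lemma~\ref{lem:ext},
the other digraphs have $o(N_n)$ colourings altogether. Each of them has at
least one, so there are $o(N_n)$ of them. Both claims follow.
\end{proof}

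\subsection{The almost-sure theory of \texorpdfstring{$\Csp(D)$}{CSP(D)}}

\begin{proof}[Proof of Theorem~\ref{thm:mixture}]
By Lemma~\ref{lem:weights}, every $w_i(n)$ is $\Theta(N_n)$. We show that
the subsets $\Csp(Q_i)_n$ partition $\Csp(D)_n$, apart from $o(N_n)$
digraphs.

For each $G\in\Csp(D)_n$, choose $f\in\Hom(G,D)$ with smallest possible
image. This image induces a core, since composing $f$ with a non-bijective
endomorphism of the image would make the image smaller. If $f$ is typical,
this core belongs to $S(D)$, so $G\in\Csp(Q_i)$ for some $i$. By
Proposition~\ref{prop:typical}, only $o(N_n)$ digraphs lie in none of the
sets $\Csp(Q_i)_n$.

Now let $i\ne j$. The cores $Q_i$ and $Q_j$ are not isomorphic, so we may
assume that $Q_i\not\to Q_j$. Then $\theta_{Q_i}$ fails throughout
$\Csp(Q_j)$. However, it holds in $M(Q_i)$ by Lemma~\ref{lem:unique}. So
$|{\Csp}(Q_i)_n\cap\Csp(Q_j)_n|=o(N_n)$ by Proposition~\ref{prop:core}.

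Finally, apply Proposition~\ref{prop:core} to each $Q_i$ and to whichever
of $\varphi$ and $\neg\varphi$ holds in $M(Q_i)$. The number of digraphs in
$\Csp(D)_n$ that satisfy $\varphi$ is then
$\sum_{i\,:\,M(Q_i)\models\varphi}w_i(n)+o(N_n)$. Taking a tautology for
$\varphi$ gives $|{\Csp}(D)_n|$, and dividing gives the probability. As the
$w_i(n)$ all have the same order, this probability tends to $1$ if and only
if $\varphi$ holds in every $M(Q_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the first case $s=1$. The almost-sure theory is then $\Th(M(Q_1))$, which
is complete, and is $\omega$-categorical by Lemma~\ref{lem:generic}. In the
second case we may number the cores so that $Q_1\not\to Q_2$. The sentence
$\theta_{Q_1}$ is true in $M(Q_1)$. It is false in $M(Q_2)$, because
$M(Q_2)\to Q_2$. So neither $\theta_{Q_1}$ nor its negation belongs to
$\bigcap_i\Th(M(Q_i))$.
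\end{proof}

\section{Non-convergence}\label{sect:nonconv}
By Theorem~\ref{thm:mixture}, convergence depends only on the ratios of the
$w_i(n)$. We compute their limits along residue classes, and then show that
these limits differ in the example of Bodirsky and Jahel.

\subsection{Limits along residue classes}
Estimates of the following kind go back to Wright~\cite{Wright}. The case
$\ell=2$ appears in~\cite[Section~5.2]{BJ}.

\begin{lemma}\label{lem:limit}
Let $Q\in S(D)$ have parts $A_1,\dots,A_\ell$. As $n\to\infty$ in a fixed
residue class modulo $\ell$, the ratio $|{\Col}(Q)_n|/N_n$ tends to
$\sum_z\prod_i|A_i|^{z_i}2^{-z_i^2/2}$, where $z$ ranges over the vectors in
$(\mathbb Z-n/\ell)^\ell$ with sum zero.
\end{lemma}
\begin{proof}
Fix $z$. The tuple $(n_1,\dots,n_\ell)$ can be balanced by a bounded number
of unit transfers. Each transfer multiplies the multinomial coefficient by
some $n_i/(n_j+1)=1+o(1)$. Hence, $\binom n{n_1,\dots,n_\ell}/B_n\to1$.
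Apply dominated convergence to~\eqref{eq:gauss}.
\end{proof}

Suppose that $\ell=2$ and that the parts have sizes $a$ and $b$. Then the
limit is $\Psi_0(a/b)$ for even $n$ and $\Psi_{1/2}(a/b)$ for odd $n$, where
\[
 \Psi_\nu(\alpha):=\sum_{j\in\mathbb Z+\nu}\alpha^j2^{-j^2}
 \qquad(\alpha>0).
\]

\subsection{Separating the even and odd limits}
The criterion below is proved in~\cite[Section~5.3]{BJ} by Poisson summation
and a monotonicity argument. We use instead the classical change of
variables behind the addition formulas for theta functions
(see~\cite[Chapter~XXI]{WW}). We also use Jacobi's triple product
identity~\cite[Section~1.6]{GR}: for $0<q<1$ and $y\ne0$,
\begin{equation}\label{eq:jacobi}
 \sum_{m\in\mathbb Z}y^mq^{m(m+1)/2}
 =\prod_{i\ge1}(1-q^i)(1+yq^i)(1+q^{i-1}/y).
\end{equation}

\begin{lemma}\label{lem:theta}
For $\alpha,\beta>0$, the number
$\Delta:=\Psi_0(\alpha)\Psi_{1/2}(\beta)-\Psi_{1/2}(\alpha)\Psi_0(\beta)$ is
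zero if and only if $\sqrt{\alpha\beta}$ or $\sqrt{\alpha/\beta}$ lies in
$2^{\mathbb Z}$.
\end{lemma}
\begin{proof}
All series below converge absolutely. We have
$\Delta=\sum(-1)^{2j}\alpha^j\beta^k2^{-j^2-k^2}$, summed over the pairs
$j,k\in\frac12\mathbb Z$ of which exactly one is an integer. The substitution
$j+k=m+\frac12$, $j-k=m'+\frac12$ is a bijection from these pairs to
$\mathbb Z^2$. It gives
$\Delta=-\vartheta(\sqrt{\alpha\beta})\,\vartheta(\sqrt{\alpha/\beta})$, where
\[
 \vartheta(x):=\sum_{m\in\mathbb Z}(-1)^mx^{m+1/2}2^{-(m+1/2)^2/2}
 =2^{-1/8}\sqrt x\,\prod_{i\ge1}(1-2^{-i})(1-2^{-i}x)(1-2^{1-i}/x).
\]
The last equality is~\eqref{eq:jacobi} with $q=1/2$ and $y=-x$. The product
vanishes exactly when one of its factors does, that is, when
$x\in2^{\mathbb Z}$.
\end{proof}

\subsection{The template with 25 vertices}

\begin{proof}[Proof of Theorem~\ref{thm:nonconv}]
A $0$--$1$ matrix defines an orientation of the complete bipartite graph on
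its rows and columns: an entry $1$ gives an arc from the row to the column,
and an entry $0$ gives the reverse arc. Following~\cite{BJ}, let $C_1$ come
from the $4\times9$ matrix whose columns are $0,\dots,8$ written in binary,
and let $C_2$ come from the $6\times6$ identity matrix. Their disjoint union
$D$ has $25$ vertices, with $\ell=2$, $P=36$, and $S(D)=\{C_1,C_2\}$.

Neither matrix has repeated rows or repeated columns. So any two vertices
of $C_i$ are the ends of a directed path of length one or two, and every
homomorphism from $C_i$ to an oriented graph is injective. In particular,
$C_1$ and $C_2$ are cores. Both have $36$ arcs and no isolated vertices, so
a homomorphism from one to the other would also be surjective. This is
impossible, as they have $13$ and $12$ vertices. Hence, an endomorphism of
$D$ maps each component injectively to itself, and $D$ is a core.

The sentence $\theta_{C_1}$ holds in $M(C_1)$ and fails in $M(C_2)$. By
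Theorem~\ref{thm:mixture}, its probability is
$w_1(n)/(w_1(n)+w_2(n))+o(1)$. By Lemma~\ref{lem:limit},
\[
 \frac{w_1(n)}{w_2(n)}\longrightarrow
 \frac{|{\Aut}(C_2)|}{|{\Aut}(C_1)|}\cdot\frac{\Psi_\nu(4/9)}{\Psi_\nu(1)},
\]
with $\nu=0$ along even $n$ and $\nu=\frac12$ along odd $n$. Since
$\sqrt{4/9}=2/3\notin2^{\mathbb Z}$, these two positive limits differ by
Lemma~\ref{lem:theta}.
\end{proof}

\section{Concluding Remarks and Open Problems}
The proof explains why Theorem~\ref{thm:main} asks for a core in $S(D)$.
If there is one, then $|{\Csp}(D)_n|$ and $|{\Col}(D)_n|$ both have order
$N_n$. If there is none, then every colouring with smallest image is
atypical, and so $|{\Csp}(D)_n|=o(N_n)$. Counting coloured digraphs up to an
error of $o(N_n)$ then no longer describes a typical member of $\Csp(D)$.
As in~\cite{BJ}, this case remains open in general.

Bodirsky and Jahel ask whether convergence can fail along every infinite
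arithmetic progression. By Theorem~\ref{thm:mixture} and
Lemma~\ref{lem:limit}, if $S(D)$ contains a core, then the probability of
every sentence converges along each residue class modulo $\ell$. An example
would therefore have to come from the open case.

\begin{question}
If $S(D)$ contains no core, must the almost-sure theory of $\Csp(D)$ still
be an intersection of finitely many complete theories?
\end{question}

\end{document}
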